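\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1:}}
\newcommand{\claimpf}[1]{\par\noindent{\bf Proof of Claim #1:}}
\newcommand{\claimend}{$\Box$\par\medskip}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\td}{{\rm td}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\srtd}{{\rm srtd}_2}

\begin{document}
\title{The tree-depth chromatic number of minor-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
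How many colors are needed to color the graphs in a given class without long monochromatic paths, or equivalently, so that every color class has bounded tree-depth?
Ne\v{s}et\v{r}il and Ossona de Mendez conjectured that one constant works for all proper minor-closed families, and Esperet and Joret disproved this by a recursive construction.
We determine the number of colors for every minor-closed family by showing that this construction is the only obstruction.
For $H$-minor free graphs, the answer is one less than the simple rooted $2$-treedepth of $H$, and so it is at most the tree-depth of $H$.
The same number of colors is necessary and sufficient for obtaining monochromatic components of bounded strong diameter.
\end{abstract}

\section{Introduction}

A {\it $k$-coloring} of a graph assigns an element of $[k]=\{1,\dots,k\}$ to each vertex; adjacent vertices may receive the same color.
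A {\it monochromatic component} is a component of the subgraph induced by one color class.
DeVos et al.\ \cite{ddosrsv} proved that the graphs in any proper minor-closed family have $2$-colorings whose monochromatic components have bounded tree-width.
This paper concerns the corresponding problem for tree-depth.

The {\it tree-depth} $\td(G)$ of a graph $G$ is the least number of steps needed to delete all vertices of $G$, where each step deletes one vertex from every component.
A class has bounded tree-depth if and only if its members have no long paths \cite{no}.
So we define the {\it tree-depth chromatic number} $\chi_\td(\F)$ of a class $\F$ to be the least $k$ for which there is an integer $N$ such that all graphs in $\F$ have $k$-colorings with no monochromatic path on more than $N$ vertices; it is $\infty$ if there is no such $k$.
Colorings of this kind go back to Chartrand, Geller, and Hedetniemi \cite{cgh}.
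We define $\chi_\diam(\F)$ in the same way, but only require that every monochromatic component has diameter at most $N$, with distances measured inside the component.
Thus $\chi_\diam(\F) \leq \chi_\td(\F)$.

Ne\v{s}et\v{r}il and Ossona de Mendez conjectured that $\chi_\td$ is bounded by an absolute constant on proper minor-closed families.
Esperet and Joret disproved this; the conjecture and their construction can be found in \cite{lo}.
The construction is as follows.
For a graph $Y$, let $F_0(Y)$ consist of one vertex, its {\it root}.
To obtain $F_{d+1}(Y)$, take a copy of $Y$, add a root adjacent to all of its vertices, and identify each vertex of this copy with the root of a new copy of $F_d(Y)$.
So $F_d(Y)$ is a rooted tree of depth $d$ with a copy of $Y$ on the children of each non-leaf.
For positive integers $h$ and $m$, let
$$E_{1,m}=K_1 \quad \text{and} \quad E_{h+1,m}=F_m(E_{h,m}).$$
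Then $E_{2,m}$ is a path, $E_{3,m}$ is outerplanar, $E_{4,m}$ is planar, and $E_{h,1}=K_h$.
Every $(h-1)$-coloring of $E_{h,m}$ has a monochromatic component of diameter at least $m$ (Lemma \ref{lower}).
Hence $\chi_\td(\F) \geq \chi_\diam(\F) \geq \omega_\td(\F)$, where
$$\omega_\td(\F):=\sup\{h: E_{h,m} \in \F \text{ for every } m\}.$$

This leaves the problem of determining $\chi_\td(\F)$ for a given minor-closed family $\F$.
To our knowledge, it had been solved only for special families.
Two colors suffice when the path-width is bounded \cite{nsw}.
Other upper bounds come from clustered coloring, where monochromatic components must have bounded size.
In this way, one obtains the value $4$ for graphs embeddable in a fixed surface from a theorem of Dvo\v{r}\'{a}k and Norin \cite{dn}, and the value $t-1$ for $K_t$-minor free graphs from a theorem of Dujmovi\'{c}, Esperet, Morin, and Wood \cite{demw}.
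For $H$-minor free graphs with $H$ connected, a result of Liu \cite{l} gives the upper bound $3\td(H)-3$.
Clustered coloring cannot give the answer in general, since there are classes of bounded tree-depth that need arbitrarily many colors for bounded components.

We solve the problem for all minor-closed families.

\begin{theorem} \label{main}
If $\F$ is a minor-closed family, then $\chi_\td(\F)=\chi_\diam(\F)=\omega_\td(\F)$.
\end{theorem}

Let $\E_h$ be the class of nonnull minors of the graphs $E_{h,1},E_{h,2},\dots$.
For a graph $H$ with at least one edge, the least $h$ with $H \in \E_h$ is the {\it simple rooted $2$-treedepth} $\srtd(H)$.
This parameter was introduced, in an equivalent form, by Hodor, La, Micek, and Rambaud \cite{hlmr} to study weak coloring numbers and centered colorings.
The class $\E_h$ is closed under disjoint unions for $h \geq 2$ (Lemma \ref{similar}), and adding a vertex to a graph in $\E_h$ gives a graph in $\E_{h+1}$.
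So $\srtd(H) \leq \td(H)+1$, and Theorem \ref{main} gives the following.

\begin{corollary} \label{cor}
If $H$ is a graph with at least one edge and $\F$ is the class of $H$-minor free graphs, then $\chi_\td(\F)=\chi_\diam(\F)=\srtd(H)-1 \leq \td(H)$.
\end{corollary}

The inequality is an equality for $H=K_{s,s+2}$, since induction on $s$ shows that no block of $E_{s+1,m}$ has a $K_{s,s+2}$-minor.
It can also be far from an equality.
For example, two colors suffice for $H=E_{3,m}$, although the tree-depth of $E_{3,m}$ tends to infinity with $m$.

\subsection{Proof sketch}

We need a $t$-coloring of a graph $G$ with no $F_m(Y)$-minor, where $Y \in \E_t$.
We use induction on $t$ for a rooted version of this statement, in which only a prescribed set of vertices has to be colored.
As in \cite{hlmr}, we work in $m$ stages, and each stage lowers the depth of the tree-like minors that survive in the uncolored part.

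A stage consists of an unbounded number of rounds that move down a tree-decomposition with bounded adhesion.
Each round stops all paths of one color from reaching the later rounds, and the $t$ colors take turns.
(Omitting colors cyclically is a familiar device in clustered coloring; see \cite{ej}.)
To stop the color $i$, consider the adhesion sets that have a deep minor below them and lie near the colored boundary.
They cannot carry a large rooted minor from $\E_t$, since a boundary vertex would extend it to a minor that is too deep.
So induction lets us color them, essentially without using $i$.
We then color the rest of their bags, using all colors.
Paths of color $i$ are now too short to reach the remaining deep parts, which are far from the boundary.

For $t \geq 4$, the bags come from the Graph Minor Structure Theorem, and we prove that four colors suffice for them.
The difficulty is the step from $t=3$ to $t=4$.
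In the rooted statement for $t=3$ we may have to color a whole surface, which requires a fourth color.
So we allow a fourth color there, but bound the length of its paths by an absolute constant.
The meaning of ``near'' can then be fixed before induction is applied, and no color is lost.

\subsection{Organization and notations}

Section \ref{sec:ej} contains the properties of $\E_h$ that we need, and Section \ref{sec:partial} contains tools for combining partial colorings.
In Section \ref{sec:surface}, we color almost-embeddable graphs.
Section \ref{sec:frame} carries out the stages and rounds.
Section \ref{sec:final} states the structure theorems that we use and completes the proof.

Graphs are finite and simple.
A set of vertices is {\it connected} if it is nonempty and induces a connected subgraph, and we identify components with their vertex-sets.
For $K \subseteq C \subseteq V(G)$, we write $N_C(K)$ for the set of vertices in $C-K$ with a neighbor in $K$.
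The disjoint union of $q$ copies of $Y$ is $qY$, and $K_1 \vee Y$ is obtained from $Y$ by adding a vertex adjacent to all others.

A {\it model} of $Y$ in $G$ is a family $(M_u: u \in V(Y))$ of disjoint connected sets, called {\it branch sets}, such that an edge joins $M_u$ and $M_v$ whenever $uv \in E(Y)$.
It is {\it $R$-rooted} if every branch set meets $R$.
In a tree-decomposition $(T,\beta)$, the bag of a node $x$ is $\beta(x)$.
The {\it adhesion sets} are the sets $\beta(x) \cap \beta(y)$ with $xy \in E(T)$, and the {\it adhesion} is their maximum size.
The {\it torso} at $x$ is obtained from $G[\beta(x)]$ by making $\beta(x) \cap \beta(y)$ a clique for each neighbor $y$ of $x$.

\section{Esperet--Joret graphs} \label{sec:ej}

We include the proof of the lower bound for completeness.

\begin{lemma}[Esperet and Joret; see \cite{lo}] \label{lower}
Every $(h-1)$-coloring of $E_{h,m}$ has a monochromatic component of diameter at least $m$.
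\end{lemma}

\begin{pf}
This is vacuous for $h=1$, so let $h \geq 2$.
If every non-leaf has a child of its own color, then some monochromatic path joins the root to a leaf, and its ends have distance $m$.
Otherwise, the color of some non-leaf $v$ is missing from its children.
By induction, the copy of $E_{h-1,m}$ on these children has a monochromatic component of diameter at least $m$.
Every path between two children of $v$ that avoids $v$ stays in this copy, so the lemma follows.
\end{pf}

\begin{lemma} \label{similar}
For any $h \geq 2$ and $Y,Y' \in \E_h$, some graph in $\E_h$ has a model of $Y$ in which every branch set contains a model of $Y'$.
In particular, $\E_h$ is closed under disjoint unions.
\end{lemma}

\begin{pf}
If $A$ is a minor of $A'$ and $d \leq d'$, then $F_d(A)$ is a minor of $F_{d'}(A')$.
So $E_{h,m}$ is a minor of $E_{h,m+1}$, and $F_d(A) \in \E_h$ for all $A \in \E_{h-1}$.
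Hence the second statement follows from the first with $Y=K_2$, and for the first we may assume $Y=Y'=E_{h,m}$.

For $h=2$, take a long path.
For $h \geq 3$, let $A=E_{h-1,m}$.
By induction, $2A \in \E_{h-1}$, so $F_{2m+1}(2A) \in \E_h$.
Choose a copy of $F_m(A)$ in it with the same root, using one copy of $A$ below each non-leaf.
Every vertex of this copy has an unused child, which is the root of another copy of $F_m(A)$.
Adding the latter copy to the vertex gives its branch set.
\end{pf}

The special case of the next lemma with $f(x)=\emptyset$ is the coloring elimination property of \cite{hlmr}.

\begin{lemma} \label{free}
For any $h \geq 2$, $k \geq 1$ and $Y \in \E_h$, there exists $Y' \in \E_h$ with the following property.
If every vertex $x$ of $Y'$ has a label in $[k]$ and a set $f(x) \subseteq V(Y')$ of size at most $k$, then there exist a model $(M_u)$ of $Y$ in $Y'$ and vertices $x_u \in M_u$, all with the same label, such that $f(x_u) \cap M_{v}=\emptyset$ whenever $u \neq v$.
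\end{lemma}

\begin{pf}
For a graph with labels and sets $f(x)$, define its {\it cost} to be the sum, over all labels $\lambda$ that occur, of $1+\max\{|f(x)|: x \text{ has label } \lambda\}$.
Let $Y_0=K_1$, and let $Y_s$ be given by Lemma \ref{similar} for $Y$ and $Y_{s-1}$.
We show by induction on $s$ that the conclusion holds in every graph $J$ that has a $Y_s$-minor and cost at most $s$.
Then we can take $Y'=Y_{k(k+1)}$.

The case $s=0$ is vacuous.
For $s \geq 1$, take a model $(M_u)$ of $Y$ in $J$ in which every branch set contains a model of $Y_{s-1}$, and fix a label $\lambda$ that occurs.
If every $M_u$ has a vertex $x_u$ with label $\lambda$ and $f(x_u) \subseteq M_u$, then we are done.
If some $M_u$ has no such vertex, then $J[M_u]$ with the sets $f(x) \cap M_u$ has smaller cost, and the induction hypothesis applies to it.
\end{pf}

Let $Y$ be a graph with $q \geq 1$ vertices, and let $R \subseteq V(G)$.
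A connected set is {\it $0$-deep} (for $Y$ and $R$) if it meets $R$.
It is {\it $(d+1)$-deep} if it contains a model of $K_1 \vee (q+1)Y$ in which the branch sets of the vertices of $(q+1)Y$ are $d$-deep.
Every $d$-deep set meets $R$, and its connected supersets are $d$-deep.

\begin{lemma} \label{deep}
Every $d$-deep set contains an $R$-rooted model of $F_d(Y)$.
\end{lemma}

\begin{pf}
We prove by induction on $d$ that the branch set of the root can be required to contain any given set $A$ of at most $q$ vertices of the $d$-deep set $D$.
For $d=0$, take $D$ itself.
For $d \geq 1$, enlarge the branch sets of the model of $K_1 \vee (q+1)Y$ until they partition $D$.
The branch sets of some copy of $Y$ avoid $A$.
Merge all other branch sets into one, which is connected, contains $A$ and meets $R$.
This gives a model of $K_1 \vee Y$.
Fix one edge of $G$ representing each edge of $K_1 \vee Y$.
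The branch set of each vertex of $Y$ is $(d-1)$-deep and contains at most $q$ ends of these edges.
Apply the induction hypothesis to it and these ends.
\end{pf}

The next lemma controls the adhesion sets near the colored boundary.
A family of sets is {\it laminar} if any two members are disjoint or nested.
For a family $\LL$ of vertex-sets, a walk is {\it $(r,\LL)$-short} if all but at most $r$ of its vertices lie in the union of at most $r$ members of $\LL$.

\begin{lemma} \label{boundary}
For any $h \geq 3$, $w,r \geq 1$ and $Y \in \E_h$, there exists $Y' \in \E_h$ with the following property.
Let $B$ and $C$ be disjoint sets of vertices of a graph $G$ with $|B| \leq 2w$.
Let $\K$ be a laminar family of connected subsets of $C$, let $S=\bigcup_{K \in \K}N_C(K)$, and let $\LL$ be a family of subsets of $C-S$.
Assume that
	\begin{enumerate}
		\item $|N_C(K)| \leq w$ for every $K \in \K \cup \LL$,
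		\item for every $K \in \K$, there is an $(r,\LL)$-short walk from $B$ to $K$, and
		\item $G[C]$ has an $S$-rooted model of $Y'$.
	\end{enumerate}
Then $G$ has a model of $K_1 \vee Y$ in which the branch set of every vertex of $Y$ contains a member of $\K$.
\end{lemma}

\begin{pf}
Let $k=(2r+1)w(w+1)$.
Let $Y_1$ be given by Lemma \ref{free} for $Y$ and $k$, and let $n=|V(Y_1)|$.
Let $A$ be a tree with path-width at least $2w$.
Every tree belongs to $\E_3 \subseteq \E_h$, so Lemma \ref{free} gives a graph $Y_2$ for $A$ and $n$.
Let $Y'$ be given by Lemma \ref{similar} for $Y_1$ and $Y_2$.
By Assumption 3, $G[C]$ has a model $(M_x)$ of $Y_1$ in which every branch set contains an $S$-rooted model of $Y_2$.

\claim{1} For every $x \in V(Y_1)$, there exists $K_x \in \K$ such that $N_C(K_x)$ meets $M_x$, and $M_y \not\subseteq K_x$ for all $y \in V(Y_1)$.

\claimpf{1}
Let $\K_x=\{K \in \K: N_C(K) \cap M_x \neq \emptyset\}$.
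Its minimal members are disjoint, so we are done if there are more than $n$ of them.
Otherwise $\K_x$ is a union of at most $n$ chains.
Label each vertex of $Y_2$ by a chain with a member $K$ such that $N_C(K)$ meets the branch set of this vertex inside $M_x$.
Lemma \ref{free} gives a chain $K^1 \supseteq \dots \supseteq K^s$ and a model of $A$ in $G[C]$ whose branch sets all meet $\bigcup_j N_C(K^j)$.

For a connected set $D \subseteq C$, the indices $j$ with $D \cap N_C(K^j) \neq \emptyset$ form an interval.
Indeed, if $j'<j<j''$, then $N_C(K^{j'})$ is disjoint from $K^j$, while $N_C(K^{j''}) \subseteq K^j \cup N_C(K^j)$.
Apply this to the branch sets of $A$ and to the unions of two adjacent branch sets.
With $K^{s+1}=K^s$, we obtain a path-decomposition of $A$ whose $j$-th bag consists of the vertices with branch sets meeting $N_C(K^j) \cup N_C(K^{j+1})$.
Its width is less than $2w$, a contradiction.
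\claimend

Let $M_y^+=M_y \cup K_y$, which is a connected subset of $C$.

\claim{2} Every vertex lies in $M_y^+$ for at most $w+1$ indices $y$, and every $L \in \LL \cup \{K_x: x \in V(Y_1)\}$ meets $M_y^+$ for at most $w(w+1)$ indices $y$.

\claimpf{2}
The sets $K_y$ containing a given vertex are nested; let $K$ be the largest.
For each such $y$, the set $M_y$ meets $K \cup N_C(K)$ and is not contained in $K$, so it meets $N_C(K)$.
The sets $M_y$ are disjoint, so there are at most $w$ such indices, and the first statement follows.
No $M_y$ is contained in $L$, by Claim 1 and because $M_y$ meets $S$.
So every $M_y^+$ that meets $L$ also meets $N_C(L)$, and the second statement follows from the first.
\claimend

For $x \in V(Y_1)$, let $Q_x$ be an $(r,\LL)$-short walk from $B$ to $K_x$.
Label $x$ by the first vertex of $Q_x$, and let $f(x)$ be the set of all $y$ such that $M_y^+$ meets $K_x$ or $Q_x$.
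By Claim 2, $|f(x)| \leq k$.
Let $(P_u)$ be the model of $Y$ in $Y_1$, and $x_u \in P_u$ the vertices, given by Lemma \ref{free}.
The sets $M_u^*=K_{x_u} \cup \bigcup_{x \in P_u}M_x$ are disjoint and form a model of $Y$ in $G[C]$.
The walks $Q_{x_u}$ start at a common vertex of $B$, and $Q_{x_u}$ meets $M_v^*$ if and only if $v=u$.
Stop each $Q_{x_u}$ just before it first meets $M_u^*$.
The union of these walks is the last branch set.
\end{pf}

\section{Partial colorings} \label{sec:partial}

A {\it partial coloring} of $G$ colors some of the vertices.
An {\it uncolored component} is a component of the subgraph induced by the other vertices.
An {\it $i$-walk} is a walk on which every colored vertex has color $i$ and occurs only once; uncolored vertices may be repeated.
The {\it height} of the color $i$ is the maximum number of colored vertices on an $i$-walk, and the {\it height} of the partial coloring is the maximum height of a color.
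When all vertices are colored, the height is the maximum number of vertices of a monochromatic path.

We use three facts.
	\begin{itemize}
		\item[(P1)] Passing to a subgraph does not increase heights. An $i$-walk remains an $i$-walk if some vertices are uncolored.
		\item[(P2)] If the height is at most $N$, then each uncolored component has at most $N$ neighbors of each color.
		\item[(P3)] Assume that $i$ has height at most $a$. For each uncolored component $D$, add a partial coloring of $G[D]$ in which $i$ has height at most $b$. Then $i$ has height less than $(a+1)(b+1)$ in the resulting partial coloring of $G$.
	\end{itemize}
The first two are immediate.
For (P3), an $i$-walk has at most $a$ vertices that were colored originally, and they cut it into at most $a+1$ walks, each inside one of the sets $D$.

\begin{lemma} \label{rounds}
Let $t$ and $N$ be positive integers.
Assume that a partial coloring of $G$ is built in finitely many rounds, starting with no colored vertices, as follows.
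	\begin{enumerate}
		\item Each round starts with disjoint {\em active} sets, each being a union of uncolored components. The active set of round $1$ is $V(G)$, and every active set of round $j+1$ lies in one of round $j$.
		\item For each active set $C$, the round adds a partial coloring of $G[C]$ with height at most $N$.
		\item Let $C$ be active in round $j$, and let $i \in [t]$ with $i \equiv j \pmod t$. After this round, no $i$-walk joins a vertex outside $C$ to a subset of $C$ that is active in round $j+1$.
	\end{enumerate}
Then every color in $[t]$ has height less than $(N+1)^{t+1}$ in the end.
\end{lemma}

\begin{pf}
Let $i \in [t]$, and let $W$ be an $i$-walk in the end.
By (P1), it is an $i$-walk at all times.
Let $j$ be the last round in which one active set $C$ contains $W$.
Choose $j' \equiv i \pmod t$ with $j<j' \leq j+t$.
No active set of round $j'$ contains $W$, so by Condition 3, $W$ meets no active set of round $j'+1$.
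Thus all colored vertices of $W$ were colored in rounds $j,\dots,j'$, and the bound follows from (P3) applied in $G[C]$.
\end{pf}

The next lemma is a variant of \cite[Lemma 9]{nsw}.

\begin{lemma} \label{chain}
Assume that $G$ has a path-decomposition with adhesion at most $a$, and a coloring whose restriction to the subgraph induced by each bag has height at most $N$.
Given any two colors, we can recolor some vertices of the adhesion sets with them so that the height becomes less than $(a+1)^a(N+1)$.
In particular, every graph with path-width less than $a$ has a $2$-coloring with height less than $(a+1)^{a+1}$.
\end{lemma}

\begin{pf}
If $a=0$, then each component lies in one bag.
Otherwise, let $A_1,\dots,A_s$ be a maximal family of disjoint nonempty adhesion sets, in their order along the path.
Give these sets the two colors alternately, and regard all other vertices as uncolored.
Since $A_j$ separates the earlier sets from the later ones, this partial coloring has height at most $a$.
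By maximality, deleting $A_1 \cup \dots \cup A_s$ leaves adhesion at most $a-1$.
Now use induction and (P3).
\end{pf}

\section{Almost-embeddable graphs} \label{sec:surface}

A {\it $k$-almost-embedding} of $G$ consists of a set $A$ of at most $k$ vertices and subgraphs with $G-A=G_0 \cup G_1 \cup \dots \cup G_\ell$ and $\ell \leq k$, such that the following hold.
	\begin{itemize}
		\item $G_0$ is embedded in a surface $\Sigma$ with Euler genus at most $k$, and $G_1,\dots,G_\ell$ are disjoint.
		\item There are disjoint closed disks $\Delta_1,\dots,\Delta_\ell$ in $\Sigma$ such that $\Delta_j$ meets the drawing of $G_0$ exactly in $V(G_0) \cap V(G_j)$, and these vertices lie on the boundary of $\Delta_j$.
		\item These vertices can be listed as $v_1,\dots,v_s$ along the boundary so that $G_j$ has a path-decomposition $(X_1,\dots,X_s)$ with width at most $k$ and $v_p \in X_p$ for all $p$.
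	\end{itemize}
We call the vertices in $A \cup V(G_1) \cup \dots \cup V(G_\ell)$ {\it exceptional}.

We first color the surface part.
The proof is the island argument of \cite{dn}, arranged so that the size of the components does not depend on the genus.

\begin{lemma} \label{genus}
There is an absolute constant $c_0$ with the following property.
For every $g$, there exists $n_0$ such that from any graph with Euler genus at most $g$, we can delete at most $n_0$ vertices and $4$-color the rest so that monochromatic components have at most $c_0$ vertices.
\end{lemma}

\begin{pf}
For every $g$, there is $c_g \geq 1$ such that any $n$-vertex graph with Euler genus at most $g$ has a set of at most $n/20$ vertices whose deletion leaves components with at most $c_g$ vertices \cite{lt,dn}.
This defines $c_0$.
Let $n_0=20gc_g$, and let $G$ have Euler genus at most $g$ and $n>n_0$ vertices.

Delete at most $n/20$ vertices to obtain components of size at most $c_g$.
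By the additivity of Euler genus, at most $g$ of them are nonplanar; delete these too.
Then delete at most $n/20$ more vertices to obtain components of size at most $c_0$.
At least $17n/20$ vertices remain.
Let $e(I)$ be the number of edges of $G$ with an end in $I$.
Since $|E(G)| \leq 3n+3g<4 \cdot 17n/20$, some remaining component $D$ has $e(D)<4|D|$.
Let $I \subseteq D$ be minimal with $e(I)<4|I|$.
Then $I \neq \emptyset$, and by minimality each vertex of $I$ has at most three neighbors outside $I$.
Apply induction to $G-I$, and give each vertex of $I$ a color that is not used on these neighbors.
\end{pf}

The constant $c_0$ is fixed from now on.
The next lemma extends a coloring of the surface part to $G_1,\dots,G_\ell$ once the surface has been cut into a disk.
A partition of $[n]$ is {\it non-crossing} if there are no $p<q<p'<q'$ with $p,p'$ in one block and $q,q'$ in another.

\begin{lemma} \label{disk}
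For any $w \geq 0$ and $c \geq 1$, there exists $N$ such that the following holds.
Let $\PP$ be a non-crossing partition of $[n]$.
Let $V(G)$ be the disjoint union of a set $\Gamma$ and sets $U_P$ ($P \in \PP$) of size at most $c$.
Assume that every $v \in \Gamma$ has a nonempty interval $I_v \subseteq [n]$ such that
	\begin{enumerate}
		\item each set $B_p=\{v \in \Gamma: p \in I_v\}$ has size at most $w$, and
		\item each edge has both ends in $U_P \cup B_p$ for some $p \in P \in \PP$, or in $B_p \cup B_q$ for some $\{p,q\} \in \PP$.
	\end{enumerate}
Then every $4$-coloring of $G-\Gamma$ extends to a coloring of $G$ with height at most $N$ that uses only the colors $1,2,3$ on $\Gamma$.
\end{lemma}

\begin{pf}
We use induction on $w$, and ``bounded'' means bounded in terms of $w$ and $c$.
Each component of $G-\Gamma$ has at most $c$ vertices.
This settles the case $w=0$, and it bounds the paths of color $4$ in every case.

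Define a rooted tree $T$ whose nodes are intervals, with root $[n]$.
For a node $J=[a,b]$, let $P_J$ be the block containing $a$, and let the children of $J$ be the maximal intervals in $J-P_J$.
Since $\PP$ is non-crossing, every node is a union of blocks, and every block is $P_J$ for exactly one $J$.
With $B_0=B_{n+1}=\emptyset$, let
$$\partial J=B_{a-1} \cup B_{b+1}, \qquad P_J^+=P_J \cup \{a-1,b+1\}, \qquad \beta(J)=U_{P_J} \cup \bigcup_{p \in P_J^+}B_p.$$
Let $V_J=\{v \in \Gamma: I_v \subseteq J\} \cup \bigcup_{P \subseteq J}U_P$.

\claim{1} $(T,\beta)$ is a tree-decomposition of $G$, and $\partial J$ is the adhesion set between $J$ and its parent.
The set $V_J$ consists of the vertices that occur only in the bags of $J$ and its descendants.
The torso at $J$ with $U_{P_J}$ deleted has path-width less than $3w$.

\claimpf{1}
Every edge lies in a bag by Assumption 2.
The two integers next to a child $J'$ of $J$ are consecutive elements of $P_J^+$, so $\partial J' \subseteq \beta(J)$.
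For $v \in \Gamma$, we have $v \in \beta(J)-\partial J$ if and only if $J$ is the smallest node containing $I_v$.
So the bags containing $v$ form a subtree whose top is this node, and the first three assertions follow.
In the torso at $J=[a,b]$, an edge with no end in $U_{P_J}$ either lies in an adhesion set or arises from the block $P_J$ in Assumption 2.
So the sets $B_{a-1} \cup B_p \cup B_q$, for consecutive $p,q \in P_J^+$, form the required path-decomposition.
\claimend

We apply Lemma \ref{rounds} with $t=3$ and active sets of the form $V_J$.
A vertex outside $\Gamma$ is regarded as uncolored until it is reached, and then it receives its prescribed color.
Consider an active set $V_J$ with $J=[a,b]$, and let $i \in [3]$ be congruent to the number of the round modulo $3$.

Let $a' \geq a$ be minimum with $B_{a'} \cap B_{a-1}=\emptyset$, and let $b' \leq b$ be maximum with $B_{b'} \cap B_{b+1}=\emptyset$.
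Let $\NN$ consist of $J$ and its descendants that contain $a'$ or $b'$.
Let $H$ be the union of the torsos at the nodes in $\NN$, restricted to $V_J$.
The subtree $\NN$ has at most two nodes of each depth.
Merging the bags of the same depth gives a path-decomposition of $H$ whose adhesion sets have size at most $4w$ and lie in $\Gamma$.

For each $J' \in \NN$, use Claim 1 and Lemma \ref{chain} to color $\beta(J')-(\partial J' \cup U_{P_{J'}})$ with the colors in $[3]-\{i\}$, with bounded height in the torso.
Together with the prescribed colors, this colors $H$.
Apart from at most $4w+2c$ vertices, each merged bag consists of at most two of the sets just colored, with no edges between them.
So each merged bag has bounded height.
By Lemma \ref{chain}, $H$ has a coloring with bounded height that keeps the prescribed colors and uses only $[3]-\{i\}$ on $\Gamma$.
This is the coloring added in this round.

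The rest of $V_J$ is the union of the sets $V_{J'}$, over the nodes $J' \notin \NN$ with parent in $\NN$.
The neighbors of such a set in $V_J$ lie in $\partial J' \cap V_J$, which is a clique of $H$.
So our partial coloring of $G[V_J]$ has bounded height.
Each such $J'$ avoids $a'$ and $b'$, and there are two cases.
	\begin{itemize}
		\item Assume that $\max J'<a'$ or $\min J'>b'$. Then $J' \subseteq I_v$ for some $v \in \partial J$, and $v \notin V_{J'}$. So $G[V_{J'}]$ satisfies the hypothesis of the lemma with $w-1$. We set $V_{J'}$ aside.
		\item Otherwise, both integers next to $J'$ lie in $[a',b']$. So $\partial J' \subseteq V(H) \cap \Gamma$, and all vertices of $\partial J'$ have colors other than $i$. Hence no $i$-walk leaves $V_{J'}$. We make $V_{J'}$ active in the next round.
	\end{itemize}
By Lemma \ref{rounds}, the colors $1,2,3$ have bounded height when no active sets remain.
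Color the sets that were set aside by the induction hypothesis, and apply (P3).
\end{pf}

\begin{lemma} \label{almost}
For every $k$, there exists $N$ such that every graph with a $k$-almost-embedding has a $4$-coloring with height at most $N$ in which the color $4$ has height at most $c_0$ and is not used on exceptional vertices.
\end{lemma}

\begin{pf}
By (P3), we may delete a bounded number of vertices and give them the color $1$.
Let $\Gamma=V(G_1) \cup \dots \cup V(G_\ell)$.
Delete $A$, and apply Lemma \ref{genus} to $G_0-\Gamma$.
Call the resulting monochromatic components {\it clusters}.
We can discard the edges between different clusters, since their ends have different colors.
We can then discard the clusters with no neighbor in $\Gamma$, and assume $\ell \geq 1$.

Let $\Sigma'$ be obtained from $\Sigma$ by removing the interiors of the disks $\Delta_j$.
In the drawing, contract each cluster to a point and delete loops.
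For each boundary vertex $v_p$, pull the ends of its edges apart along the boundary so that they end at distinct {\it marked points}; if $v_p$ has no edges, keep it as one marked point.
Assign the bag $X_p$ to all of these points.
The drawing now consists of disjoint {\it parts}: a star for each cluster, an arc for each edge of $G_0$ with both ends in $\Gamma$, and isolated marked points.
Every part meets the boundary of $\Sigma'$, exactly in its marked points.

We can cut $\Sigma'$ into disks along disjoint arcs that avoid the parts and have their ends on the boundary of $\Sigma'$.
To do so, first cut out a thin disk around each part.
Every boundary curve of the remaining surfaces contains a portion of the original boundary, so they can be cut into disks along further such arcs.
Now glue the disks back together along a spanning tree of their adjacency graph.
We obtain a single disk $\Delta$.
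Each cut raises the Euler characteristic by one, so at most $2k$ arcs remain cut.

On each boundary curve of $\Sigma'$, choose a point between the last and the first marked point.
These points and the ends of the cut arcs split the marked points into at most $5k$ runs.
Each run is consecutive both in the path-decomposition of some $G_j$ and on the boundary of $\Delta$.
Delete the bags assigned to the first and last point of every run.
Then each remaining vertex of $\Gamma$ is assigned to consecutive points of a single run.
Number the marked points along the boundary of $\Delta$ so that every run is an interval.
The parts are disjoint and connected, so they define a non-crossing partition.
Lemma \ref{disk} applies with $w=k+1$ and $c=c_0$, where $U_P$ is the cluster of the corresponding star, and is empty for the other parts.
\end{pf}

\section{Using a frame to color} \label{sec:frame}

Let $G$ be a graph, $R \subseteq V(G)$ and $t \geq 2$.
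A {\it $(t,w)$-frame} of $(G,R)$ consists of
	\begin{itemize}
		\item[(F1)] a tree-decomposition $(T,\beta)$ of $G$ with adhesion at most $w$,
		\item[(F2)] a subtree $T_0$ of $T$ whose bags cover $R$, and
		\item[(F3)] for each $x \in V(T_0)$, a $(t+1)$-coloring $\phi_x$ of the torso at $x$ with height at most $w$, in which the color $t+1$ has height at most $c_0$ and is used only on vertices that lie in no other bag of $T_0$.
	\end{itemize}
The frame is {\it small} if all bags of $T_0$ have size at most $w$ and every $\phi_x$ uses only the color $1$.

A {\it $(t,N)$-cover} of $(G,R)$ is a partial coloring of $G$ with colors in $[t+1]$ and height at most $N$, such that all vertices of $R$ are colored and the color $t+1$ has height at most $c_0$.
A frame or a cover is {\it pure} if it does not use the color $t+1$.
A minor-closed family $\F$ is {\it $t$-tame} if for every $X \in \E_{t+1}$, there exists $N$ such that $(G,R)$ has a $(t,N)$-cover whenever $G \in \F$ has no $R$-rooted model of $X$.

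\begin{lemma} \label{step}
Let $t \geq 2$, $w \geq 1$ and $X \in \E_{t+1}$.
Let $\F$ be a minor-closed family, which is $(t-1)$-tame if $t \geq 3$.
Then there exists $N$ such that the following holds.
If $G \in \F$ has no $R$-rooted model of $X$, and $(G,R)$ has a $(t,w)$-frame, which is small if $t=2$, then $(G,R)$ has a $(t,N)$-cover.
If the frame is pure, then so is the cover.
\end{lemma}

\begin{pf}
In this proof, ``bounded'' means bounded in terms of $t,w,X$ and $\F$.
Choose $m$ such that $X$ is a minor of $F_m(Y)$, where $Y=E_{t,m}$.
Let $Y^+=(|V(Y)|+1)Y$, which belongs to $\E_t$ by Lemma \ref{similar}.
Deep sets are taken for $Y$ and $R$.
By Lemma \ref{deep}, no set is $m$-deep.
Root $T$ at a node of $T_0$.

To {\it fill} a node $x \in V(T_0)$ in an uncolored component $D$ is to color $D \cap \beta(x)$ according to $\phi_x$.
This partial coloring of $G[D]$ has height at most $w$, because consecutive colored vertices of an $i$-walk are adjacent in the torso at $x$.
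Every step of our construction either is a filling or uses only colors in $[t]$.
So a pure frame will give a pure cover.

\claim{1} After any sequence of such steps, the color $t+1$ has height at most $c_0$.

\claimpf{1}
Let $W$ be the union of the bags of $T_0$.
Let $v$ be a colored vertex of a $(t+1)$-walk, and assume that it was colored when $x$ was filled in $D$.
Let $v'$ be the next vertex of the walk in $W$, if there is one.
Since $x$ is the only node of $T_0$ whose bag contains $v$, the vertex $v'$ is a neighbor of $v$ in the torso at $x$.
The vertices of the walk between $v$ and $v'$ lie outside $W$, so they do not have the color $t+1$ and hence are uncolored.
Therefore $v'$ lies in $D$ or was colored earlier.
In both cases $v'$ is colored, so its color is $t+1$, and $\phi_x(v')=t+1$ by (F3).
Thus the colored vertices of the walk form a path of color $t+1$ under $\phi_x$.
\claimend

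We proceed in stages $d=m-1,\dots,0$.
At the start of stage $d$, no uncolored component is $(d+1)$-deep, and at its end none will be $d$-deep.
Fix a stage, and write {\it deep} for $d$-deep.
Let $C_0$ be a deep uncolored component at the start of the stage.
We color $G[C_0]$ in rounds, using the next two claims.

\claim{2} Let $i \in [t]$.
Let $C \subseteq C_0$ be a deep uncolored component such that $B=N_{C_0}(C)$ has size at most $2w$.
Then we can add a nonempty partial coloring of $G[C]$ with bounded height, after which no $i$-walk in $G[C_0]$ joins $B$ to a deep uncolored component contained in $C$.

\claimpf{2}
If $B=\emptyset$, give one vertex the color $1$.
So assume $B \neq \emptyset$.

First let $t=2$.
Then $Y^+$ is a minor of a path, say with $p$ vertices.
A {\it string} is a model of a path in $G[C]$ in which every branch set is deep and has a neighbor in $B$.
If a string had more than $2wp$ branch sets, then $p$ of them would have a common neighbor in $B$.
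By merging branch sets, we would obtain a model of $K_1 \vee Y^+$ showing that $C_0$ is $(d+1)$-deep.
So every string has at most $2wp$ branch sets.

Let $D \subseteq C$ be an uncolored component that contains a string.
Any two longest strings in $D$ intersect.
Otherwise, we could add the interior of a shortest path in $D$ between them to a branch set at one of its ends, and join their longer halves into a longer string.
The nodes whose bags meet a given string form a subtree of $T$, and this subtree meets $T_0$ because deep sets meet $R$.
By the Helly property of subtrees, some bag $\beta(x)$ with $x \in V(T_0)$ meets all longest strings in $D$.
Give the at most $w$ vertices of $D \cap \beta(x)$ the color $3-i$.
Do this in every such $D$, and repeat.
After at most $2wp$ repetitions, no deep uncolored component in $C$ has a neighbor in $B$.
The color $i$ has not been used in $C$, and the height is bounded by (P3), so the claim holds for $t=2$.

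Now let $t \geq 3$.
For a deep set $K$, let $x(K)$ be the node closest to the root whose bag meets $K$.
It lies in $T_0$ because $K$ meets $R$.
Call $K \cap \beta(x(K))$ the {\it top} of $K$.
Define {\it pieces} recursively: $C$ is a piece, and if $K$ is a deep piece, then the components left by deleting its top are pieces.
The pieces form a laminar family.
For a piece $K \neq C$, every vertex of $N_C(K)$ lies in the top of a piece properly containing $K$.
So it lies in the adhesion set between the highest node whose bag meets $K$ and the parent of that node.
Hence $|N_C(K)| \leq w$.
Let $\LL$ be the family of pieces that are not deep.
The members of $\LL$ and the tops of the deep pieces partition $C$, and no edge joins two members of $\LL$.

Let $r=(c_0+1)(w+1)+1$.
Let $\K$ be the family of deep pieces that are joined to $B$ by an $(r,\LL)$-short walk in $G[C_0]$, and let $S=\bigcup_{K \in \K}N_C(K)$.
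Note that $C \in \K$, and that the members of $\LL$ avoid $S$.
Let $Y' \in \E_t$ be given by Lemma \ref{boundary} for $w,r$ and $Y^+$.
Since $C_0$ is not $(d+1)$-deep, that lemma, applied in $G[C_0]$, shows that $G[C]$ has no $S$-rooted model of $Y'$.
As $\F$ is $(t-1)$-tame, $(G[C],S)$ has a $(t-1,N')$-cover with $N'$ bounded.
Add it, after permuting its $t$ colors so that $i$ has height at most $c_0$.

Each uncolored component $D \subseteq C$ now avoids $S$, so every member of $\K$ that meets $D$ contains $D$.
Let $K$ be the smallest such member, and fill $x(K)$ in $D$.
After this, the tops of all members of $\K$ are colored.
By (P3), the partial coloring of $G[C]$ has bounded height, and $i$ has height at most $r-2$ in it.

Every deep uncolored component in $C$ avoids these tops, so it lies in a deep piece outside $\K$.
Suppose that an $i$-walk in $G[C_0]$ joins $B$ to a deep piece outside $\K$, and take a shortest such walk.
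Its interior vertices lie in $C$, and each of them lies in a member of $\LL$ or in the top of a member of $\K$.
Those of the second kind are colored, so there are at most $r-2$ of them.
They cut the interior into at most $r-1$ walks, each inside one member of $\LL$.
So the walk is $(r,\LL)$-short, contrary to the definition of $\K$.
\claimend

\claim{3} Let $D \subseteq C_0$ be an uncolored component with $|N_{C_0}(D)| \leq s$.
Then we can add a partial coloring of $G[D]$ with height less than $(w+1)^{2s}$, after which every deep uncolored component $D' \subseteq D$ has $|N_{C_0}(D')| \leq 2w$.

\claimpf{3}
For each $v \in N_{C_0}(D)$, choose a node $x_v$ of $T_0$ as close as possible to the nodes whose bags contain $v$.
Let $Z \subseteq V(T_0)$ be the closure of the set of these nodes under lowest common ancestors.
Then $|Z| \leq 2s$, and at most two edges of $T$ leave any component of $T-Z$.
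Fill the nodes of $Z$ one after another, each in all uncolored components contained in $D$.
The bound on the height follows from (P3).

The nodes whose bags meet $D'$ lie in one component $T'$ of $T-Z$, and $T'$ meets $T_0$.
Every $v \in N_{C_0}(D')$ lies in a bag of $T'$.
It also lies in the bag of a node of $Z$.
This is clear if $v \in D$.
If $v \in N_{C_0}(D)-\beta(x_v)$, then the nodes whose bags contain $v$ lie in a component of $T-x_v$ disjoint from $T_0$, and this component would contain $T'$, which is impossible.
So $N_{C_0}(D')$ lies in the union of at most two adhesion sets.
\claimend

In each round, the active sets are the deep uncolored components in $C_0$, and we maintain that each has at most $2w$ neighbors in $C_0$.
In round $j$, apply Claim 2 to each active set with $i \equiv j \pmod t$.
By (P2), each resulting deep uncolored component has a bounded number of neighbors in $C_0$; apply Claim 3 to it.
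By (P3), the round adds a partial coloring with bounded height to each active set.
By (P1) and Claim 2, Condition 3 of Lemma \ref{rounds} holds in $G[C_0]$.
Every round colors a vertex, so eventually no uncolored component in $C_0$ is deep.
By Lemma \ref{rounds}, the colors in $[t]$ then have bounded height in $G[C_0]$.

Doing this for every $C_0$ completes the stage.
After stage $0$, all vertices of $R$ are colored.
There are $m$ stages, so the colors in $[t]$ have bounded height in $G$ by (P3).
Together with Claim 1, this gives the cover.
\end{pf}

\section{Finding frames} \label{sec:final}

Our frames come from three structure theorems.
The first is due to Hodor, La, Micek, and Rambaud, building on work of Marx, Seymour, and Wollan \cite{msw}.

\begin{theorem}[\cite{hlmr_apex}] \label{outerplanar}
For every outerplanar graph $X$, there exists $k$ such that the following holds.
If $G$ has no $R$-rooted model of $X$, then there exist a set $W$ with $R \subseteq W \subseteq V(G)$ and a tree-decomposition of $G[W]$ with bags of size at most $k$, such that for each component of $G-W$, some bag contains all of its neighbors.
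\end{theorem}

The second is the structure theorem of Gorsky, Protopapas, and Wiederrecht for graphs with no rooted grid.
We state it for planar graphs, each of which is a minor of a grid.

\begin{theorem}[{\cite[Theorem 1.1]{gpw}}] \label{planar}
For every planar graph $X$, there exists $k$ such that the following holds.
If $G$ has no $R$-rooted model of $X$, then $G$ has a tree-decomposition $(T,\beta)$ with adhesion at most $k$ in which every node $x$ satisfies one of the following.
	\begin{enumerate}
		\item $x$ is a leaf with neighbor $y$, and $R \cap \beta(x) \subseteq \beta(y)$.
		\item The torso at $x$ has a $k$-almost-embedding in which the vertices of $R \cap \beta(x)$ are exceptional, and so are the vertices of $\beta(x) \cap \beta(y)$ for every neighbor $y$ of $x$ such that some bag in the component of $T-x$ containing $y$ meets $R-\beta(x)$.
	\end{enumerate}
\end{theorem}

The third is the Graph Minor Structure Theorem of Robertson and Seymour.

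\begin{theorem}[\cite{rs16}] \label{gmst}
For every proper minor-closed family $\F$, there exists $k$ such that every graph in $\F$ has a tree-decomposition with adhesion at most $k$ in which every torso has a $k$-almost-embedding.
\end{theorem}

\begin{lemma} \label{tame}
Every proper minor-closed family $\F$ is $t$-tame for every $t \geq 2$.
If $t \neq 3$, then the covers can be chosen to be pure.
\end{lemma}

\begin{pf}
We use induction on $t$.
Let $X \in \E_{t+1}$, and assume that $G \in \F$ has no $R$-rooted model of $X$.
By Lemma \ref{step}, it is enough to find a suitable $(t,w)$-frame with $w$ depending only on $X$ and $\F$.

If $t=2$, then $X$ is outerplanar.
Take the decomposition in Theorem \ref{outerplanar} as $T_0$.
For each component of $G-W$, attach a leaf whose bag consists of this component and its neighbors.
This gives a small frame, which is pure.

If $t=3$, then $X$ is planar.
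Take $k$ and $(T,\beta)$ from Theorem \ref{planar}.
If $|R| \leq k$, then giving $R$ the color $1$ is already a cover.
Otherwise, deleting the leaves that satisfy Statement 1 leaves a tree whose bags cover $R$.
Let $T_0$ be a minimal subtree of it whose bags cover $R$.
By minimality, both sides of every edge of $T_0$ contain a vertex of $R$ outside the adhesion set of this edge.
So this adhesion set consists of exceptional vertices in the torsos at both ends.
Hence the colorings given by Lemma \ref{almost} satisfy (F3).

If $t \geq 4$, then Theorem \ref{gmst} and Lemma \ref{almost} give a pure frame with $T_0=T$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $t=\omega_\td(\F)$.
By Lemma \ref{lower}, it remains to prove $\chi_\td(\F) \leq t$ when $t$ is finite.
In this case $E_{t+1,m} \notin \F$ for some $m$, so no $G \in \F$ has a $V(G)$-rooted model of $E_{t+1,m}$.
If $t=0$, then the graphs in $\F$ have no vertices.
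If $t=1$, then they have no path of length $m$, and one color suffices.

For $t \geq 2$, a pure $(t,N)$-cover of $(G,V(G))$ is a $t$-coloring of $G$ with no monochromatic path on more than $N$ vertices.
If $t \neq 3$, then Lemma \ref{tame} gives such covers.
If $t=3$, then $\F$ excludes the planar graph $E_{4,m}$, so it has bounded tree-width by the Grid Minor Theorem \cite{rs5}.
Hence there exists $w$ such that $(G,V(G))$ has a small $(3,w)$-frame for every $G \in \F$.
Since $\F$ is $2$-tame by Lemma \ref{tame}, Lemma \ref{step} gives pure covers in this case as well.
$\Box$

\end{document}
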